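# The Cost of Nested Path Quantifiers in HyperPDL-Δ

Claude

*Autonomous unpublished manuscript*

**Abstract.** Model checking a branching-time hyperlogic takes space given by a tower of exponentials. For HyperPDL-Δ, Gutsfeld, Müller-Olm and Ohrem bound this tower by the *criticality* of the formula, assuming that negated Δ-operators are nested to bounded depth. We remove the assumption, and we replace criticality by a computable parameter, the *height*. Height never exceeds criticality and can be 0 when criticality is arbitrarily large. A fixed formula of height $h$ can be checked in $(h-1)$-EXPSPACE, and in NL if $h=0$. This is optimal for every arrangement of quantifiers and modalities: each formula has a variant, obtained by pruning it and changing quantifier-free conditions, that is complete for its class. The combined complexity of its variants is $h$-EXPSPACE-complete. The classification also applies to HyperCTL\*.

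## 1 Introduction

Hyperlogics such as HyperCTL\* [5] specify relations between several executions of a system. Gutsfeld, Müller-Olm and Ohrem [9] introduced HyperPDL-Δ, which adds all ω-regular modalities. Their main theorem places model checking for formulas of criticality $k$ in space $\exp_k(\mathrm{poly}(|\varphi|+\log|\mathcal T|))$, where $\exp_k$ is a tower of $k$ exponentials. It assumes a constant bound on the nesting of negated Δ-operators. Roughly, criticality charges one exponential for each nested quantifier that is negated, occurs in a test, or occurs under a box.

The known lower bounds show that *some* formulas of criticality $k$ need $k$ exponentials. They do not say which formulas do. Consider
$$\exists\pi_1.\,M\,\exists\pi_2.\,M\cdots M\,\exists\pi_{k+1}.\,\psi$$
with $\psi$ quantifier-free and $M$ one of $\mathsf G$ (always), $\mathsf{FG}$ (eventually always) and $\mathsf{GF}$ (infinitely often). All three choices have criticality $k$. We show that their worst-case complexities in the size of the system differ: for every $k\ge1$ they are $(k-1)$-EXPSPACE, PSPACE and NL, respectively. Here the worst case allows quantifier-free side conditions on each path.

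We determine the number of exponentials for every arrangement of quantifiers and modalities. The answer is a computable number $h(\varphi)$, the height. Theorem 13 gives the upper bound. Theorem 15 gives matching lower bounds for the variants of *each* formula, both in the size of the system and in the size of the formula. Hence no parameter that is monotone under taking variants can improve on height. Theorem 14 proves the bound of [9] without the assumption on Δ.

The upper bound rests on two observations. First, a modality that needs its argument only at sparse positions can be verified with a constant number of simultaneous runs, because accepting runs merge. Second, any other modality costs an exponential only in the part of the automaton that is needed on finite prefixes, provided its argument is not negated. That part can be much smaller than the whole automaton.

Section 2 collects facts about automata. Section 3 recalls the logic and classifies the contexts in which a quantifier can occur. Section 4 contains the algorithm and the complexity theorems, Section 5 draws consequences, and Section 6 concludes. The longer proofs are in the appendices.

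**Related Work.** Model checking HyperCTL\* was analysed by alternation depth in [5, 7, 12]. It is non-elementary already for HyperLTL over a fixed structure [10]. Apart from [9], the closest work is that of Bozzelli, Maubert and Pinchinat [4]. Their *strong alternation depth*, also used in [3], accounts for temporal operators between quantifiers, and they prove completeness for each of its levels. Like criticality, it charges for a $\mathsf G$ between existential quantifiers whatever modalities surround it, so it does not separate the three families above. To our knowledge, our classification is new for HyperCTL\* too.

We use the breakpoint construction of Miyano and Hayashi [11] and the nested counters of Stockmeyer [14] and Sistla, Vardi and Wolper [13]. Our treatment of nested Δ-operators follows that of automata connectives in [13]. Checking $\mathsf{GF}\psi$ one instance at a time is familiar for co-safety formulas $\psi$ [6]. Lemma 5(a) is an analogue for infinite words of the sensitivity dichotomy of Aaronson, Grier and Schaeffer [1].

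## 2 Preliminaries

Let $AP$ and $\Sigma$ be finite sets of propositions and atomic programs. A *Kripke transition system* (KTS) $\mathcal T=(S,s_0,(\delta_\sigma)_{\sigma\in\Sigma},L)$ has finitely many states, each with a successor, and a labelling $L:S\to2^{AP}$. Its paths are the words in $(S\times\Sigma)^\omega$ that follow the relations $\delta_\sigma$. It is a *Kripke structure* if $|\Sigma|=1$. We assume $|\mathcal T|\ge2$.

Positions in words are also called *times*, and $w[i..]$ is the suffix of $w$ from time $i$. We write words over $A\times\{0,1\}$ as pairs $(z,X)$ with $z\in A^\omega$ and $X\subseteq\mathbb N$.

Put $\exp_0(x)=x$ and $\exp_{k+1}(x)=2^{\exp_k(x)}$. Induction gives
$$\exp_k(x)\exp_k(y)\le\exp_k(xy)\qquad(x,y\ge2).\tag{1}$$
The class $k$-EXPSPACE allows space $\exp_k(\mathrm{poly}(n))$, and $(-1)$-EXPSPACE means NL. Hardness refers to logspace reductions.

We write nondeterministic Büchi automata (NBA) as $\mathcal A=(Q,I,\delta,\mathit{Acc})$. We freely use that the ω-regular languages are those definable in monadic second-order logic, and that each nonempty one contains an ultimately periodic word. We also need two known results.

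**Proposition 1** ([13]). *An NBA with $s$ states has a complement NBA with $2^{\mathrm{poly}(s)}$ states. Given access to the original automaton, its states can be stored and its transitions, initial states and accepting states tested in space $\mathrm{poly}(s)$.*

For an ω-regular $K$ and nonempty finite words $v,v'$, write $v\equiv v'$ if, for all finite $u,q$ and nonempty finite $x$,
$$uvqx^\omega\in K\iff uv'qx^\omega\in K\qquad\text{and}\qquad u(vq)^\omega\in K\iff u(v'q)^\omega\in K.$$

**Proposition 2** ([2]). *The relation $\equiv$ is a congruence of finite index. If $v_i\equiv v_i'$ for all $i$, then $v_0v_1\cdots\in K$ iff $v_0'v_1'\cdots\in K$.*

Call $e$ *idempotent* if $ee\equiv e$. Ramsey's theorem gives the following.

- **(R1)** Every infinite word factors as $v_0v_1v_2\cdots$ with $v_1\equiv v_2\equiv\cdots$ idempotent.
- **(R2)** There is a number $c_0$, elementary in the index of $\equiv$, with this property. If more than $c_0$ positions of a word are designated, the word has a factor $e_1e_2e_3$ with $e_1\equiv e_2\equiv e_3$ idempotent and $e_2$ starting at a designated position.

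## 3 HyperPDL-Δ and Its Contexts

The formulas and programs of HyperPDL-Δ [9] are given by
$$\varphi::=\exists\pi.\varphi\mid a_\pi\mid\neg\varphi\mid\varphi\wedge\varphi\mid\langle\alpha\rangle\varphi\mid\Delta\alpha,\qquad \alpha::=\tau\mid\varepsilon\mid\alpha+\alpha\mid\alpha\cdot\alpha\mid\alpha^*\mid\varphi?$$
A quantifier at depth $n$ binds $\pi_n$. Under $n$ quantifiers, $\tau$ is an $n$-tuple of atomic programs and wildcards, and $\bullet$ is the tuple of wildcards. Modalities occur only under a quantifier. We use the abbreviations $\forall$, $\vee$, $[\alpha]\varphi=\neg\langle\alpha\rangle\neg\varphi$, $\bigcirc\varphi=\langle\bullet\rangle\varphi$, $\varphi\,\mathsf U\,\psi=\langle(\varphi?\cdot\bullet)^*\rangle\psi$, $\mathsf F\varphi=\langle\bullet^*\rangle\varphi$ and $\mathsf G\varphi=[\bullet^*]\varphi$.

Given $\mathcal T$, a formula under $n$ quantifiers is evaluated on words $w$ over $(S\times\Sigma)^n$.

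- The atom $a_{\pi_i}$ reads the label of the $i$-th state in $w(0)$.
- $w\models\exists\pi_{n+1}.\varphi$ iff $(w,p)\models\varphi$ for some path $p$ from the $n$-th state in $w(0)$, or from $s_0$ if $n=0$.
- The tuple $\tau$ matches $[i,i+1]$ if it agrees with the programs in $w(i)$. The test $\varphi?$ matches $[i,i]$ if $w[i..]\models\varphi$. The regular operations have their usual meaning.
- $w\models\langle\alpha\rangle\varphi$ iff $\alpha$ matches some $[0,j]$ with $w[j..]\models\varphi$.
- $w\models\Delta\alpha$ iff there are $0=k_1\le k_2\le\cdots$ such that $\alpha$ matches every $[k_i,k_{i+1}]$.

For closed formulas this defines $\mathcal T\models\varphi$.

**Proposition 3** ([9]). *Every ω-regular language over $(2^{AP}\times\Sigma)^n$ is defined by a quantifier-free formula.*

Let $\theta=\exists\pi_n.\psi$, and let $\theta_1,\dots,\theta_m$ be the occurrences of maximal quantified subformulas in $\psi$. If $\theta_j$ lies under an even number of negations in $\psi$, replace it by a *positive hole* $\square_j$ and put $\lambda_j=\theta_j$. Otherwise replace it by $\neg\square_j$, call the hole *negative*, and put $\lambda_j=\neg\theta_j$. Up to double negation,
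$$\theta=\exists\pi_n.\,C[\lambda_1,\dots,\lambda_m],$$
where the *context* $C$ is quantifier-free and monotone in each hole.

Fix one hole. Let $A=(2^{AP}\times\Sigma)^n\times\{0,1\}^{m-1}$ describe everything else that $C$ reads, including the other holes. Then $C$ defines an ω-regular language $K\subseteq(A\times\{0,1\})^\omega$. For $z\in A^\omega$ put
$$W_z=\{X\subseteq\mathbb N:(z,X)\in K\}.$$
This upward-closed family consists of the sets of times at which it suffices for the argument to hold.

**Definition 4.** The hole is *void* if every $W_z$ is empty or contains all sets.

A time $p$ is *pivotal* for $(z,X)$ if $X\in W_z$ and $X\setminus\{p\}\notin W_z$. The *sensitivity* of the hole is the supremum, over all $(z,X)$, of the number of pivotal times.

The hole is *sparse* if there is a constant $c$ such that, for every $z$, every $Y\in W_z$ and every partition of $\mathbb N$ into finite intervals, some $X\subseteq Y$ in $W_z$ has at most $c$ elements in each interval.

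A sparse hole has finite sensitivity, since $X$ must contain all pivotal times of $(z,Y)$. Here are some examples.

| Context | Sensitivity | Sparse |
|---|---|---|
| $\mathsf{GF}\,\square$ | 0 | yes |
| $\bigcirc\square$, $\ \mathsf F\,\square$, $\ \mathsf G(a\to\mathsf F\,\square)$ | 1 | yes |
| $\mathsf{FG}\,\square$ | 0 | no |
| $\mathsf G\,\square$, $\ \square\,\mathsf U\,a$ | ∞ | no |

For a finite word $e$ over $A\times\{0,1\}$, let $e^\circ$ be $e$ with all bits cleared. Let $u,q,e$ be finite words with $e$ nonempty, and let $y$ be ultimately periodic. We call $(u,e,y)$ a *transient pattern* if, for all $i,j\ge1$,
$$ue^iy\in K,\qquad ue^ie^\circ e^jy\notin K.$$
We call $(u,e,q)$ a *recurrent pattern* if, for all $i_k,j_k\ge1$,
$$u\prod_{k\ge1}(e^{i_k}q)\in K,\qquad u\prod_{k\ge1}(e^{i_k}e^\circ e^{j_k}q)\notin K.$$

**Lemma 5.**

*(a) A hole has infinite sensitivity iff it has a transient pattern.*

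*(b) A hole is sparse iff it has no pattern of either kind.*

*(c) Voidness, sensitivity and sparseness are computable in time elementary in $|C|$.*

A particular formula may be easy for accidental reasons, for instance because it is unsatisfiable. We therefore study each formula together with its variants.

**Definition 6.** A *recoding* of a context $C$ is given by quantifier-free formulas $\beta_b$, for $b\in(2^{AP}\times\Sigma)^n$, exactly one of which holds at any time. It replaces each atom by the disjunction of the $\beta_b$ with $b$ satisfying the atom. It replaces each $\tau\ne\bullet$ by $(\bigvee_{b\text{ matches }\tau}\beta_b)?\cdot\bullet$.

A *variant* of $\exists\pi_n.C[\lambda_1,\dots,\lambda_m]$ is a formula
$$\exists\pi_n.\,\gamma\qquad\text{or}\qquad\exists\pi_n.\,\big(\gamma\wedge C'[\lambda_1',\dots,\lambda_m']\big).$$
Here the *guard* $\gamma$ is quantifier-free, and $C'$ is $C$ or a recoding of it. Each $\lambda_j'$ is either quantifier-free or arises from $\lambda_j$ by replacing $\theta_j$ with a variant. A variant of a closed formula is a Boolean combination of variants of its maximal quantified subformulas.

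Variants may use new propositions. As inputs to algorithms, they come with the decomposition above. Every family $W_z$ of a hole in a variant is either empty or a family of the corresponding original hole.

## 4 Model Checking HyperPDL-Δ

We translate each quantified formula into an NBA, keeping track of how much of the automaton is needed on finite prefixes. A *lobby* of an NBA is a set $R$ of states such that, for every accepted word and every $t$, some accepting run stays in $R$ up to time $t$. An *$(r,s)$-automaton* is an NBA with at most $s$ states and a designated lobby of at most $r$ states.

Fix an NBA $\mathcal A$ and a word $w$, and put $Y(w)=\{i:w[i..]\in\mathcal L(\mathcal A)\}$. A *bundle* for $X\subseteq Y(w)$ is a family $(\rho_i)_{i\in X}$ of accepting runs, where $\rho_i$ starts at time $i$ in an initial state. At time $t$ it *occupies* the states $\rho_i(t)$ with $i\le t$. Its *width* is the largest number of states occupied at one time.

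A family of runs is *merging* if any two runs that meet agree from then on. A family with at most one run per starting time can be made merging. Treat the runs in order of starting time, and let each follow an earlier, already treated run from their first meeting. This preserves starting states and acceptance, and the occupied sets can only shrink.

The next lemma contains the two observations from the introduction.

**Lemma 7.**

*(a) For every sparse hole there is a number $c$, computable in elementary time, with the following property. If $Y\in W_z$ and $(\rho_i)_{i\in Y}$ is a merging bundle of any NBA on any word, then there is $X\subseteq Y$ in $W_z$ such that $(\rho_i)_{i\in X}$ has width at most $c$.*

*(b) In an $(r,s)$-automaton, for every $X\subseteq Y(w)$ and every $t$, there is a bundle for $X$ of width at most $3r$ that occupies only lobby states up to time $t$.*

From an $(r,s)$-automaton $\mathcal A=(Q,I,\delta,\mathit{Acc})$ with lobby $R$ we build two automata that read pairs $(w,X)$.

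**Construction of $\mathcal A^{\le k}$:** The states are the pairs $(T,O)$ with $O\subseteq T\subseteq Q$ and $|T|\le k$. There are at most $(2s+1)^k$ of them. Those with $O=\emptyset$ are initial and accepting. There is a transition from $(T,O)$ to $(T',O')$ on $(a,b)$ if

- $b=1$ implies $T\cap I\neq\emptyset$, and
- for some map $f:T\to T'$ with $f(q)\in\delta(q,a)$ for all $q$, we have $O'=f(O)\setminus\mathit{Acc}$ if $O\ne\emptyset$, and $O'=T'\setminus\mathit{Acc}$ otherwise.

**Construction of $\mathcal A^\neg$:** For $T\subseteq R$, let $\mathcal N_T$ accept $(w,X)$ iff $X\cap Y(w)\neq\emptyset$ or $\mathcal A$ accepts $w$ from a state of $T$. It needs only the states of $\mathcal A$ and one waiting state.

The automaton $\mathcal A^\neg$ has a non-accepting deterministic part, with states $T\subseteq R$ and initial state $\emptyset$. It moves from $T$ to $\delta(T,a)\cap R$ on $(a,0)$, and to $\delta(T\cup I,a)\cap R$ on $(a,1)$. In state $T$ it may instead start the complement of $\mathcal N_T$ on the remaining input. It has $2^{\mathrm{poly}(s)}$ states.

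**Lemma 8.**

*(a) If $\mathcal A^{\le k}$ accepts $(w,X)$, then $X\subseteq Y(w)$. Conversely, a bundle for $X$ of width at most $k$ yields an accepting run whose sets $T$ are contained in the occupied sets.*

*(b) $\mathcal A^\neg$ accepts $(w,X)$ iff $X\cap Y(w)=\emptyset$. Its deterministic part is a lobby.*

*Proof.* (a) From an initial state at a time in $X$, follow the maps $f$. The resulting run visits $\mathit{Acc}$ between any two later times with $O=\emptyset$. Conversely, make the bundle merging and let $T$ be the occupied set. The bundle then determines $f$. Each nonempty $O$ is eventually emptied, since all runs are accepting.

(b) Let $T_t$ be the deterministic state at time $t$. It suffices to show, for each $t$, that $X\cap Y(w)\ne\emptyset$ iff $\mathcal N_{T_t}$ accepts the input from time $t$. The direction from right to left is immediate. For the other, let $i\in X\cap Y(w)$. The case $i\ge t$ is immediate too. If $i<t$, choose an accepting run from time $i$ that stays in $R$ up to time $t$. Its state at time $t$ belongs to $T_t$. ∎

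These constructions also handle the quantifier-free part of the logic, with no restriction on Δ.

**Lemma 9.** *Every context $C$, with its holes read as input bits, has an equivalent NBA $\mathcal K_C$ with $2^{\mathrm{poly}(|C|)}$ states whose transitions can be tested in polynomial space.*

**Construction of $\mathcal A_\theta$:** Let $\theta=\exists\pi_n.C[\lambda_1,\dots,\lambda_m]$. We assign to each hole a *verifier* $\mathcal V_j$ with a set $R_j$ of states. For a void hole, $\mathcal V_j$ has one state, which forms $R_j$, and accepts exactly the pairs $(w,\emptyset)$. Otherwise, let $\mathcal A=\mathcal A_{\theta_j}$ be an $(r,s)$-automaton with lobby $R$, and let $d$ be the sensitivity of the hole.

| Hole | $\mathcal V_j$ | $R_j$ |
|---|---|---|
| positive, sparse | $\mathcal A^{\le c}$, with $c$ from Lemma 7(a) | all $(T,O)$ with $T\subseteq R$ and $\lvert T\rvert\le d$ |
| positive, not sparse | $\mathcal A^{\le3r}$ | all $(T,O)$ with $T\subseteq R$ and $\lvert T\rvert\le d$ |
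| negative | $\mathcal A^\neg$ | $\{\emptyset\}$ if $d=0$, otherwise the deterministic part |

On input $w$, the automaton $\mathcal A_\theta$ guesses a path $p$ and sets $X_1,\dots,X_m$. It runs $\mathcal K_C$ on the labels and programs of $(w,p)$ together with these sets, and it runs each $\mathcal V_j$ on $((w,p),X_j)$. Besides the states of these automata, it stores the current state of $p$, a flag for checking the start of $p$, and the usual counter for intersecting $m+1$ Büchi conditions. Its designated set consists of the states in which every $\mathcal V_j$ is in $R_j$.

**Theorem 10.** *The automaton $\mathcal A_\theta$ accepts exactly the words satisfying $\theta$, and its designated set is a lobby.*

*Proof.* We use induction on $\theta$. Given $(w,p)$, let $Y_j$ be the set of times at which $\lambda_j$ holds. An accepting run guesses sets $X_j\subseteq Y_j$, by Lemma 8. Monotonicity of $C$ then gives $w\models\theta$.

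Conversely, let $p$ witness $w\models\theta$, and fix $t$. We claim that whenever $Y_j\in W_z$, there is $X_j\subseteq Y_j$ in $W_z$ that $\mathcal V_j$ accepts by a run staying in $R_j$ up to time $t$.

For a void hole take $X_j=\emptyset$. Otherwise, delete elements of $[0,t]$ from $Y_j$ for as long as the set stays in $W_z$, and call the result $Y'$. Its elements in $[0,t]$ are pivotal, so there are at most $d$ of them.

- If the hole is positive and sparse, choose a merging bundle for $Y'$ that stays in $R$ up to time $t$. Apply Lemmas 7(a) and 8(a).
- If it is positive and not sparse, take $X_j=Y'$ and apply Lemmas 7(b) and 8(a).
- If it is negative, take $X_j=Y'$ and apply Lemma 8(b). When $d=0$, the deterministic state is $\emptyset$ up to time $t$.

In the first two cases at most $d$ runs have started by time $t$, so the verifier stays in $R_j$. This proves the claim.

Apply the claim for $j=1,\dots,m$ in turn, with the other holes in $z$ set to $X_1,\dots,X_{j-1},Y_{j+1},\dots,Y_m$. Each step keeps $C$ true. We obtain an accepting run of $\mathcal A_\theta$ that stays in the designated set up to time $t$. ∎

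The sizes of the lobby and of the whole automaton are governed by two numbers.

**Definition 11 (Height).** The *local height* $\ell(\theta)$ and the *height* $h(\theta)$ are the maxima of the following contributions over the non-void holes of $\theta$. Both are 0 if there is no such hole. Hole $j$ contributes
$$\text{to }\ell:\ \begin{cases}0&\text{if its sensitivity is }0,\\ \ell(\theta_j)&\text{if it is positive, of finite nonzero sensitivity},\\ \ell(\theta_j)+1&\text{otherwise;}\end{cases}$$
$$\text{to }h:\ \begin{cases}h(\theta_j)&\text{if it is positive and sparse},\\ \max\{h(\theta_j),\ \ell(\theta_j)+1\}&\text{if it is positive and not sparse},\\ h(\theta_j)+1&\text{if it is negative.}\end{cases}$$
The height of a closed formula is the largest height of its maximal quantified subformulas.

By induction, $\ell\le h$. Height is computable by Lemma 5(c). Taking variants does not increase it, by the remark after Definition 6.

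For example, $\forall\pi_1.\mathsf{FG}\,\forall\pi_2.\psi$ can express that a system eventually becomes observationally deterministic. It has criticality 1 and height 0. The order of modalities also matters: $\exists\pi_1.\mathsf G\,\exists\pi_2.\mathsf{FG}\,\forall\pi_3.\psi$ has height 1, while exchanging its two modalities gives height 2.

**Lemma 12.** *Let $\theta$ have $q$ quantifiers. Let $c\ge2$ bound its finite sensitivities and its constants from Lemma 7(a). Let $B$ bound $2|S|(m+1)|\mathcal K_C|$ for all its contexts. Then $\mathcal A_\theta$ is an $\big(\exp_{\ell(\theta)}(B^a),\exp_{h(\theta)}(B^a)\big)$-automaton with $a=(cq)^{O(q)}$.*

*Proof.* Suppose the automaton for the argument of a non-void hole has $r=\exp_\ell(x)$ and $s=\exp_h(x)$, with $x\ge2$. We use (1) throughout.

In the three cases for local height, $|R_j|$ is at most
$$1,\qquad(2r+1)^c\le\exp_\ell(x^{3c}),\qquad3^r\le\exp_{\ell+1}(x^2).$$
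In the three cases for height, $|\mathcal V_j|$ is at most
$$(2s+1)^c\le\exp_h(x^{3c}),\qquad(2s+1)^{3r}\le2^{9r\log s}\le\exp_{h'}(x^6),\qquad\exp_{h+1}(x^{O(1)}).$$
Here $h'=\max\{h,\ell+1\}$, and we used that $r$ and $\log s$ are at most $\exp_{h'-1}(x)$. Multiplying the bounds for all holes, and the factor $B$, increases the exponent of $B$ by a factor $O(cq)$ per level of nesting. ∎

**Theorem 13.**

*(a) Fix a closed formula $\varphi$ of height $h$. Given a KTS $\mathcal T$ and a variant $\varphi'$ of $\varphi$, one can decide $\mathcal T\models\varphi'$ in nondeterministic space*
$$\exp_h\big(O(\log|\mathcal T|)+\mathrm{poly}(|\varphi'|)\big).$$
*So the problem is in $h$-EXPSPACE. For each fixed variant, including $\varphi$, it is in $(h-1)$-EXPSPACE.*

*(b) There is an elementary function $f$ such that $\mathcal T\models\varphi$ can be decided, for arbitrary $\mathcal T$ and closed $\varphi$, in nondeterministic space $\exp_{h(\varphi)}(f(|\varphi|)\log|\mathcal T|)$.*

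*Proof.* Test $\mathcal A_\theta$ for nonemptiness for each maximal quantified subformula $\theta$, by guessing a lasso. Combine the answers using the closure of nondeterministic space under complement.

By Lemma 9, we may take $B$ to be $|\mathcal T|$ times an exponential of a polynomial in the length of the input formula. The automata are never stored. A transition is tested by enumerating the guessed letters and successor maps and calling the tests of the component automata, using Proposition 1 for complements. The estimates in Lemma 12 bound the space for a state, and for each of the $O(q)$ levels of recursion, by $\mathrm{poly}(q)\cdot\exp_h(a\log B)$. Factors polynomial in $q$ can be absorbed into $a$.

For (a), choose the verifiers according to the properties and constants of the corresponding holes of $\varphi$. The proof of Theorem 10 still applies, because a variant has no new nonempty families $W_z$. Thus $a$ is a constant.

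For (b), compute these properties and constants by Lemmas 5(c) and 7(a). Then $a$ is elementary in $|\varphi|$. ∎

We now compare height with criticality. Call a hole *simple* if it is positive and every member of every $W_z$ has a subset in $W_z$ with at most one element. Let $\kappa(\varphi)$ be the largest number of non-simple holes along a branch of $\varphi$. Simple holes are sparse and $\ell\le h$, so $h(\varphi)\le\kappa(\varphi)$.

In turn, $\kappa(\varphi)$ is at most the criticality of $\varphi$. In the negation normal form of [9], an uncritical quantifier is separated from the enclosing quantifier only by conjunctions, disjunctions, bodies of diamonds, and possibly a final box with a deterministic program in which its negation is a test. Each of these needs its argument at one time at most. For the box, one failed test blocks the only run of the program. (We read the exemption for deterministic boxes as it is used in the proof in [9]. It cannot cover such a box inside another box, since $[\bullet^*][(\neg\theta)?]\mathit{false}$ means $\mathsf G\theta$.)

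**Theorem 14.** *For each $k$, model checking formulas with $\kappa(\varphi)\le k$, and so those of criticality at most $k$, is in nondeterministic space $\exp_k(\mathrm{poly}(|\varphi|)\log|\mathcal T|)$. No bound on the nesting of negated Δ-operators is needed.*

*Proof.* Take all states as lobbies. Use $\mathcal A^{\le1}$ for simple holes, $\mathcal A^{\le s}$ for other positive holes, and $\mathcal A^\neg$ for negative holes. Correctness follows as in Theorem 10. For $k=0$ all holes are simple. For $k\ge1$, simplicity is an inclusion between NBA of exponential size, which can be decided within the space bound.

Let $s_k$ bound the size of the automata for subformulas with $\kappa\le k$. Since $|\mathcal A^{\le1}|\le3|\mathcal A|$, we can take $s_0=(3B)^{|\varphi|}$ and $s_{k+1}=s_0\cdot2^{|\varphi|\,\mathrm{poly}(s_k)}$. The nonemptiness test above gives the result. ∎

Theorem 13(a) is tight for every formula. The proof is in Appendix B.

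**Theorem 15.** *Let $\varphi$ be any closed formula, and let $h$ be its height.*

*(a) There is a variant $\varphi'$ of $\varphi$ such that $\{\mathcal T:\mathcal T\models\varphi'\}$ is $(h-1)$-EXPSPACE-complete.*

*(b) There is a Kripke structure $\mathcal T$ such that the set of variants of $\varphi$ satisfied by $\mathcal T$ is $h$-EXPSPACE-complete.*

*If $\varphi$ is a HyperCTL\* formula, both statements hold with variants in HyperCTL\*.*

## 5 Optimality Results

Theorems 13 and 15, together with the space hierarchy theorem, give the following.

**Corollary 16.**

*(a) Suppose a parameter $p$ does not increase under taking variants, and every fixed $\varphi$ can be checked in $(p(\varphi)-1)$-EXPSPACE. Then $p(\varphi)\ge h(\varphi)$ for all $\varphi$.*

*(b) A class of formulas closed under variants has an elementary model checking algorithm iff its height is bounded.*

For a single iterated modality, Definition 11 leaves three possibilities.

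**Corollary 17.** *Let $M$ be a modality with one positive, non-void hole, and let $k\ge1$. The hardest fixed variants of $\exists\pi_1.M\,\exists\pi_2.M\cdots M\,\exists\pi_{k+1}.\psi$, with $\psi$ quantifier-free, are complete for*

- *NL, if the hole is sparse;*
- *PSPACE, if it has finite sensitivity and is not sparse;*
- *$(k-1)$-EXPSPACE, if it has infinite sensitivity.*

*Proof.* The heights are $0$, $1$ and $k$. In the second case the local height stays 0 at every level. ∎

Two natural strengthenings of our theorems are impossible. Individual formulas cannot be classified effectively, and $f$ in Theorem 13(b) cannot be a polynomial.

**Proposition 18.**

*(a) No algorithm separates the formulas whose model checking problem is in NL from those for which it is PSPACE-hard.*

*(b) Model checking is EXPSPACE-hard when the input formula ranges over all formulas of height 0.*

*Proof.* (a) It is undecidable whether a HyperLTL sentence $\chi$ holds in some finite Kripke structure (see [8]). Take a PSPACE-hard HyperCTL\* formula $\varphi_0$ from Theorem 15, over propositions not in $\chi$. If $\chi$ has no finite model, the problem for $\chi\wedge\varphi_0$ is trivial. If $\mathcal T_0\models\chi$, the synchronous product $\mathcal T\times\mathcal T_0$ satisfies $\chi\wedge\varphi_0$ iff $\mathcal T\models\varphi_0$, so the problem is PSPACE-hard.

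Part (b) is proved at the end of Appendix B. ∎

## 6 Conclusion

Height gives the exact number of exponentials needed to check the variants of any HyperPDL-Δ formula, in the size of the system and in the size of the formula. Existential quantifiers nested under recurrence or response modalities cost no exponential, and a chain of persistence modalities costs one in total. The bound in terms of criticality holds for arbitrarily nested Δ-operators.

We have not determined the least possible growth of $f$ in Theorem 13(b). Height also ignores which path variables a subformula mentions, since guards may mention all of them. Restricting the guards could lead to a finer classification that includes CTL\* as a cheap case.

## A Detailed Proofs from Sections 3 and 4

**Proof of Lemma 5.** Let $\equiv$ and $c_0$ belong to the language $K$ of the hole.

(a) Suppose $(z,X)$ has more than $c_0$ pivotal times. By (R2) it factors as $ue_1ee_3y$, where $e_1\equiv e\equiv e_3$ are idempotent and $e$ starts at a pivotal time. By monotonicity and Proposition 2, $uey\in K$ and $uee^\circ ey\notin K$. The words $y$ with these two properties form a nonempty ω-regular set, so we may choose $y$ ultimately periodic. As $e$ is idempotent, $(u,e,y)$ is a transient pattern.

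Conversely, start from $ue^{k+2}y$ and clear bits in the $k$ inner copies of $e$ for as long as the word stays in $K$. Each inner copy keeps a bit, and all these bits are pivotal. Since $k$ is arbitrary, the sensitivity is infinite.

(b) Consider the condition
$$e\,e^\circ e\equiv e\quad\text{for every idempotent word }e.\tag{$*$}$$
We show that $(*)$ implies sparseness, that sparseness excludes patterns, and that the absence of patterns implies $(*)$.

Assume $(*)$. A finite word with more than $c_0$ set bits has a factor $e_1e_2e_3$ as in (R2), with a set bit in $e_2$. Clearing $e_2$ preserves its class, because
$$e_1e_2^\circ e_3\equiv e_2e_2^\circ e_2\equiv e_2\equiv e_1e_2e_3.$$
Repeating this, we can *thin* every nonempty finite word to an equivalent one with at most $c_0$ set bits. Thinning each interval of a partition and applying Proposition 2 proves sparseness.

Assume the hole is sparse with constant $c$. By (a) it has no transient pattern. Given a recurrent pattern, partition $u(e^{c+3}q)^\omega$ so that each factor $e^{c+3}$ lies in one interval. Keeping at most $c$ bits per interval clears an inner copy of $e$ in every such factor. The resulting word is not in $K$, a contradiction.

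Finally, suppose $(*)$ fails for $e$. The word $ee^\circ e$ arises from $eee\equiv e$ by clearing bits. So in any test from the definition of $\equiv$ that separates the two, it is $e$ that gives a word in $K$. By Proposition 2, a separating test of the first kind gives a transient pattern, and one of the second kind gives a recurrent pattern.

(c) Propositions not in $C$ can be ignored, and programs not in $C$ can be identified. The quotient by $\equiv$ is computable in elementary time from the transition semigroup of $\mathcal K_C$, where transitions record visits to accepting states. The pairs of classes $([e],[e^\circ])$ form the semigroup generated by the pairs for single letters, so $(*)$ can be checked.

The hole is non-void iff some $z$ has $(z,\mathbb N)\in K$ and $(z,\emptyset)\notin K$. The triples $(z,X,P)$ in which all elements of $P$ are pivotal have an NBA of elementary size. By the proof of (a), counting $|P|$ up to $c_0+1$ determines the sensitivity. ∎

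**Proof of Lemma 7.** In a merging family, eventual agreement of runs is an equivalence relation. Call its classes *colours*. If the runs stay within a set of $r$ states, there are at most $r$ colours, since runs of different colours never meet.

(a) Factor $(z,Y)$ as $v_0v_1v_2\cdots$ by (R1), and put $e=v_1$. Since the hole is sparse, $(*)$ holds. Thin every $v_j$ to an equivalent $v_j'$ with at most $c_0$ set bits, and let $X_j$ be the set of their times.

We first show that $\bigcup_{j\in J}X_j\in W_z$ for every infinite $J\supseteq\{0,1\}$. Between consecutive retained factors of positive index lies a gap $g$. It is either empty or equal to $v^\circ$ for some $v\equiv e$. In both cases $ege\equiv e$, by $(*)$ applied to $v$. By Proposition 2, we may replace each retained factor of positive index by $ee$. This gives
$$v_0'\,e\,(eg_1e)(eg_2e)\cdots,$$
which lies in $K$ because $v_0e^\omega$ does.

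There are finitely many colours. So for infinitely many $j\ge2$, the runs starting in $X_j$ have the same set of colours. Among these indices choose $j_1<j_2<\cdots$ so that every run starting in $X_{j_k}$ has met a run starting in $X_{j_1}$ before $v_{j_{k+1}}$ begins. Take $J=\{0,1,j_1,j_2,\dots\}$.

At any time, every occupied state belongs to a run from $X_0$, $X_1$, $X_{j_1}$, or the most recently begun $X_{j_k}$. The width is therefore at most $c=4c_0$.

(b) Call a state *live* at time $t'$ if $w[t'..]$ is accepted from it. For each $i\in X$, the lobby property gives arbitrarily long finite runs from an initial state at time $i$ through live states of $R$. König's lemma gives an infinite such run $\eta_i$, which need not be accepting. Make the family $(\eta_i)$ merging. It still uses only live states of $R$, and it has at most $r$ colours.

For each colour fix one run $\eta$ of that colour. For each $t'>t$ at which $\eta$ is defined, choose an accepting run $\mu_{t'}$ from $\eta(t')$ at time $t'$. Make these runs merging. Infinitely many of them eventually agree with each other. So there are $t_1<t_2<\cdots$ such that $\mu_{t_k}$ agrees with $\mu_{t_1}$ from time $t_{k+1}$ on. The runs $\mu_{t_k}$ together occupy at most two states at any time.

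For $i\in X$, use the run $\eta$ and the times $t_k$ for the colour of $\eta_i$. Let $\rho_i$ follow $\eta_i$ until some $t_k$ at which it agrees with $\eta$, and then follow $\mu_{t_k}$. These runs are accepting, stay in $R$ up to time $t$, and occupy at most $r+2r$ states at any time. ∎

**Proof of Lemma 9.** The automaton guesses the truth value of every subformula at every time. It checks atoms, holes and Boolean connectives locally, and it checks that $C$ is guessed true at time 0.

For each subformula $\xi$ of the form $\langle\alpha\rangle\psi$ or $\Delta\alpha$, we build an NBA $\mathcal B_\xi$ with $O(|\alpha|)$ states. It evaluates $\xi$ using the guessed values of $\psi$ and of the outermost tests in $\alpha$. Take the standard ε-automaton for $\alpha$, with tests as ε-edges enabled by the current guess. A step of $\mathcal B_\xi$ is an enabled ε-path followed by a matching $\tau$-edge.

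- For $\langle\alpha\rangle\psi$, the automaton may enter an accepting sink when an enabled ε-path reaches the final state and $\psi$ is guessed true.
- For $\Delta\alpha$, add an ε-edge from the final to the initial state, and use a flag to make steps through this edge accepting. The automaton may also enter an accepting sink when an enabled ε-path uses the new edge twice. This covers sequences $k_1\le k_2\le\cdots$ that become constant.

Use $\mathcal B_\xi^{\le|\mathcal B_\xi|}$ to verify the times at which $\xi$ is guessed true. Use $\mathcal B_\xi^\neg$, with all states as lobby, for the remaining times. By Lemma 8 and induction on subformulas, all checks succeed exactly for the correct guess. We have intersected $O(|C|)$ automata, each with $2^{\mathrm{poly}(|C|)}$ states and transitions testable in polynomial space. ∎

## B Proofs of the Lower Bounds

Membership in Theorem 15 follows from Theorem 13. For hardness, we make formulas recognise intervals of a given length. Each unit of height increases that length exponentially.

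**Tableaux.** A *tableau system* $\mathcal D=(D,E,V)$ consists of an alphabet $D$ not containing the blank $\#$, and regular languages $E\subseteq D^+$ and $V\subseteq(D\cup\{\#\})^+$. A word $v\in E$ has a *defect of span $N$* at $i<|v|$ if the factor of $v\#^\omega$ from $i$ to $i+N$ inclusive is not in $V$. It is *$N$-correct* if it has no defect of span $N$. Let $\mathcal D(N)$ be the set of lengths of $N$-correct words in $E$.

We use two systems. In both, flags divide a word into rows. If a factor starts at the beginning of a row, $V$ requires it to end at the first letter after that row. Thus all rows of an $N$-correct word have length $N$.

- *The counter system.* Each letter has a bit and a carry. The language $E$ says that the first row has only zeros, that exactly the last row has only ones, and that a carry is 1 iff all earlier bits in its row are 1. The language $V$ also says that the last letter, unless blank, has as its bit the sum modulo 2 of the bit and carry of the first letter. Hence $\mathcal D(N)=\{N2^N\}$.
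- *The machine system* for a deterministic Turing machine and an input $x$. Rows are configurations, and each letter also records the neighbouring cells. The language $E$ checks these records, that the first row is initial for $x$, and that the last row is accepting. The language $V$ also says that the last letter, unless blank, has the cell content dictated by the first. If $N\ge|x|$ and the machine stays within $N$ cells, then $\mathcal D(N)\ne\emptyset$ iff it accepts $x$.

**Structures.** Fix $\varphi$ and a machine, and let $n=|x|\ge2$. The states of our Kripke structures carry values for finitely many *tracks* over fixed alphabets. These values are visible in the labels and may change arbitrarily in each step. The value of a track at time $t$ is read from the state at time $t+1$. A newly quantified path therefore chooses all its track values freely.

Each path has a *tableau track*, whose maximal non-blank factors are its *tableaux*, and a *control track*. The input $x$ enters in one of two ways.

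- *Setting (a).* States have a further component $j\in\{0,\dots,n\}$, which may move to $0$, to $1$, or to $j+1$ if $j<n$. The labels show whether $j$ is $0$, $1$ or $n$, and they show the letter $x_j$ when $j\ge1$. A *sweep* is an interval on which this component, read like a track, is $1,\dots,n$. A fixed ω-regular condition recognises sweeps. Using sweeps, fixed guards can require that an interval has length $N_0:=n$, or that the input in the first row of each tableau is $x$.
- *Setting (b).* The structure has only the tracks, so it is fixed. Using $\bigcirc^n$, an LTL guard of polynomial size can require that a tableau is the $n$-correct counter word, which has length $N_0:=n2^n$. Another can require that the input in each first row is $x$.

All other conditions below are ω-regular and independent of $x$, so they can be written as guards by Proposition 3. They can even be written in LTL, by requiring an additional track of the newly quantified path to carry an accepting run of an NBA for the condition. This gives the claim about HyperCTL\*.

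Put $N_{k+1}=N_k2^{N_k}$.

**Measuring.** The *intervals* of a set $J\subseteq\mathbb N$ are its maximal blocks of consecutive elements. A *query* for a quantified subformula $\theta$ is an ω-regular condition $\mathcal Q(w,J)$ on $J$ and the tracks of the enclosing paths $w$. It is *single* if it forces $J$ to be one nonempty finite interval. It is *multiple* if it forces $J$ to have infinitely many intervals.

Let $P$ be a set of positive integers. We say that $\theta$ *measures $P$ once* if, for every single query $\mathcal Q$, it has a variant $\theta^{\mathcal Q}$ such that for all $w$:

- **(M1)** If $\mathcal Q(w,J)$ holds for some $J$ all of whose intervals have length in $P$, then $w\models\theta^{\mathcal Q}$.
- **(M2)** If $w\models\theta^{\mathcal Q}$, then $\mathcal Q(w,J)$ holds for some $J$ with at least one interval of length in $P$.

It *measures $P$ repeatedly* if the same holds for all multiple queries. For single queries, (M1) and (M2) together form an equivalence.

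Measuring once implies measuring repeatedly: replace $\mathcal Q$ by the query that asks for the first interval of some $J$ satisfying $\mathcal Q$. Moreover, every $\theta$ measures $\{N_0\}$ once. Use a variant $\exists\pi.\gamma$ whose guard says that some $J$ satisfying $\mathcal Q$ is a sweep of $\pi$ in setting (a), or carries the $n$-correct counter word in setting (b).

**Lemma 19.** *Let $\theta_j$ be the argument of a non-void hole of $\theta$, and let $\mathcal D$ be either tableau system. The following implications hold.*

| | The hole is | If $\theta_j$ measures | then $\theta$ measures |
|---|---|---|---|
| 1 | positive, of nonzero sensitivity | $\{N\}$ once | $\{N\}$ once |
| 2 | negative, of nonzero sensitivity | $\{N\}$ once | $\mathcal D(N)$ once |
| 3 | positive, with a transient pattern | $\{N\}$ once | $\mathcal D(N)$ once |
| 4 | positive, with a recurrent pattern | $\{N\}$ once | $\mathcal D(N)$ repeatedly |
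| 5 | positive | $P$ repeatedly | $P$ repeatedly |
| 6 | negative | $\{N\}$ repeatedly | $\mathcal D(N)$ repeatedly |

*Proof.* Let $\theta$ bind $\pi$, and let $\mathcal Q$ be a query of the required kind. The control track of $\pi$ will spell a word $(z,X)$ over $A\times\{0,1\}$, possibly with one marked time. We recode the context, and replace the other holes, so that they read $z$ from this track. In the chosen hole we use $\theta_j^{\mathcal Q'}$, for a query $\mathcal Q'$ specified below. The context then holds iff $Y\in W_z$, where $Y$ is the set of times at which the resulting argument $\lambda_j'$ holds.

The guard of $\theta^{\mathcal Q}$ says three things.

- For some $J$ with $\mathcal Q(w,J)$, the tableaux of $\pi$ occupy exactly the intervals of $J$ shifted right by a constant $b$.
- Each tableau is in $E$. In cases 1 and 5 it consists of dummy letters instead.
- The control track has the form specified below.

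In every case, the last requirement can be met for any placement of tableaux allowed by the first.

Call a tableau *good* if it is $N$-correct. In cases 1 and 5, call it good if its length is $N$, respectively in $P$. It suffices to prove, for every $\pi$ satisfying the guard:

> (†) If all tableaux are good, then $Y\in W_z$. If none is good, then $Y\notin W_z$.

Indeed, (M1) follows by filling the shifted intervals with good tableaux. For (M2), a witness $\pi$ must have a good tableau.

We say that an interval $[i,i+N')$ *marks a defect* if a tableau has a defect of span $N'$ at time $i$. This is a regular condition on the tableau track from time $i$ on. Each $\mathcal Q'$ below is understood to include the requirement that it be single or multiple, as appropriate.

*Cases 1 and 2.* Choose $(z,X)$ with a pivotal time $p$. For fixed $p$ this is an ω-regular condition, so we may take $(z,X)$ ultimately periodic. The control track spells $(z,X)$ and marks $p$. Put $b=p+1$, so that the one tableau starts after $p$. At time $t$, the query $\mathcal Q'$ reads the current control bit and mark and allows the following intervals.

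| | $t\notin X$ | $t\in X\setminus\{p\}$ | $t=p$ |
|---|---|---|---|
| Case 1 | none | any | the interval of the tableau |
| Case 2 | any | none | any that marks a defect |

Recall that the argument is negated in case 2. In both cases, $Y=X$ if the tableau is good, and $Y=X\setminus\{p\}$ otherwise. This proves (†).

*Cases 3 and 4.* Put $b=|uee|$. In case 3 the control track spells a word $ue^iy$. In case 4 it spells a word $ue^{i_1}qe^{i_2}q\cdots$. We require each displayed power of $e$, with its first two copies removed, to cover a whole tableau. This can be met by choosing the exponents successively large enough.

At time $t$, the query $\mathcal Q'$ requires that $t\in X$, and that its interval is $[t,t+N')$ for some $N'$ such that there is no defect of span $N'$ at any of the times $t,\dots,t+2|e|-1$. This is ω-regular, since it involves only finitely many constant shifts of the interval. Hence
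$$Y=\{t\in X:\text{there is no defect of span }N\text{ at a time in }[t,t+2|e|)\}.$$
If all tableaux are good, then $Y=X\in W_z$. If none is good, every displayed power of $e$ contains a defect of span $N$ in its third or a later copy. The whole preceding copy is then disjoint from $Y$, and that copy is neither first nor last in its power. The pattern and monotonicity give $Y\notin W_z$.

*Cases 5 and 6.* Since the hole is not void, there is an ultimately periodic $z$ with $\mathbb N\in W_z$ and $\emptyset\notin W_z$. The control track spells $(z,\mathbb N)$, and $b=0$.

In case 5, $\mathcal Q'$ asks for the union of the tableaux that start strictly after the current time. If all tableaux are good, (M1) gives $Y=\mathbb N$. If none is good, (M2) gives $Y=\emptyset$.

In case 6, $\mathcal Q'$ asks for infinitely many intervals, each marking a defect. If all tableaux are good, no such interval has length $N$. By (M2), $\theta_j^{\mathcal Q'}$ is then false at all times, so $Y=\mathbb N$. If none is good, then after any time we can choose infinitely many separated intervals of length $N$ that mark defects. By (M1), $Y=\emptyset$. ∎

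**Proof of Theorem 15.** We show by induction that every quantified subformula $\theta$ has the following properties.

1. It measures $\{N_{\ell(\theta)}\}$ once.
2. If $h(\theta)\ge1$, it measures $\mathcal D(N_{h(\theta)-1})$ repeatedly, for either system $\mathcal D$.
3. It measures $\{N_{h(\theta)}\}$ repeatedly.

Property 1 was shown above for $\ell(\theta)=0$. Otherwise choose a hole attaining $\ell(\theta)$. Apply case 1, 2 or 3 of Lemma 19 with the counter system, using Lemma 5(a) for case 3.

For property 2, choose a hole attaining $h(\theta)$. If it is negative, use case 6 and property 3 of $\theta_j$. If it is positive and $h(\theta)=h(\theta_j)$, use case 5 and property 2 of $\theta_j$. Otherwise it is positive and not sparse, and $h(\theta)=\ell(\theta_j)+1$. By Lemma 5(b), case 3 or 4 then applies to property 1 of $\theta_j$.

Property 3 is property 2 for the counter system. If $h(\theta)=0$, it holds because $\theta$ measures $\{N_0\}$ once.

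Now let $h\ge1$, and choose a maximal quantified subformula $\theta$ of $\varphi$ of height $h$. Apply property 2 with the machine system and the query that allows every $J$ with infinitely many intervals. The resulting closed variant holds iff $\mathcal D(N_{h-1})\neq\emptyset$. Its construction uses $x$ only in the innermost guard and in the guard for the machine system.

In setting (a), the variant is fixed, the structure is computable from $x$ in logarithmic space, and $N_{h-1}\ge\exp_{h-1}(n)$. In setting (b), the structure is fixed, the variant is computable in logarithmic space, and $N_{h-1}\ge\exp_h(n)$. By padding, every language in $k$-EXPSPACE, $k\ge0$, reduces to one decided within $\exp_k(n)$ cells. Both hardness claims follow.

For $h=0$, the variant $\exists\pi_1.\mathsf F\,a_{\pi_1}$ expresses graph reachability, which gives (a). For (b), use a variant $\exists\pi_1.\gamma$ whose guard, of polynomial size, describes an $n$-correct word of the machine system. ∎

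**Proof of Proposition 18(b).** Work in setting (b) with additional tracks. Let $N=n2^n$, take a machine that uses at most $2^n$ cells, and consider
$$\exists\pi_1.\ \gamma\wedge\mathsf G(\mathit{first}\to\exists\pi_2.\psi),$$
where $\mathit{first}$ reads a track of $\pi_1$.

The guard $\gamma$ says that $\pi_1$ carries exactly one tableau, which belongs to the language $E$ of the machine system for $x$. It also says that $\mathit{first}$ holds exactly on the first row, and that another track carries the $n$-correct counter word exactly on that row. So $\gamma$ forces $\mathit{first}$ to hold at exactly $N$ times. The hole is therefore positive and sparse, and the formula has height 0.

The formula $\psi$ says that $\pi_2$ repeats the $n$-correct counter word forever, and that none of these repetitions marks a defect in the tableau of $\pi_1$. When evaluated at position $i$ of the first row, $\exists\pi_2.\psi$ thus says that there is no defect of span $N$ at $i,i+N,i+2N,\dots$. Both $\gamma$ and $\psi$ have polynomial size. The whole formula holds iff an $N$-correct tableau exists, that is, iff the machine accepts $x$. ∎
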